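\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand\Bk{\mathbf k}
\newcommand\Bv{\mathbf v}
\newcommand\CA{\mathcal A}
\newcommand\CC{\mathcal C}
\newcommand\CK{\mathcal K}
\newcommand\CO{\mathcal O}
\newcommand\CS{\mathcal S}
\newcommand\CU{\mathcal U}
\newcommand\CX{\mathcal X}
\newcommand\CY{\mathcal Y}
\newcommand\ol{\overline}
\newcommand\ve{\varepsilon}
\newcommand\lp{\langle}
\newcommand\rp{\rangle}
\newcommand\Sing{\operatorname{Sing}}
\newcommand\End{\operatorname{End}}
\newcommand\Ker{\operatorname{Ker}}
\renewcommand\Im{\operatorname{Im}}
\newcommand\nil{_{\operatorname{nil}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newcommand\para{\par\medskip\refstepcounter{thm}\textbf{\thethm.}\ }
\newcommand\rmk{\par\medskip\noindent\refstepcounter{thm}\textbf{Remark \thethm.}\ }
\renewcommand{\theenumi}{\roman{enumi}}
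\renewcommand{\labelenumi}{(\theenumi)}

\begin{document}

\title[Singularities of exotic orbit closures]
{Singularities of exotic nilpotent orbit closures \\
-- Smoothness of the special pieces --}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V$ be a symplectic vector space over an algebraically closed field of any
characteristic, and $\CX$ the exotic nilpotent cone attached to $V$.
Achar, Henderson and Sommers conjectured that the special pieces of $\CX$ are
rationally smooth. In this paper we prove that they are smooth.
More generally, we determine the singular locus of every $Sp(V)$-orbit closure in
$\CX$, and the singularity at a general point of each of its irreducible
components. The proof passes to Shoji's exotic spaces of higher level by adjoining
auxiliary vectors, and splits off the subspace which these vectors generate.
We also determine the singular loci and the generic singularities of the orbit
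closures in the enhanced nilpotent cone.
\end{abstract}

\maketitle

\begin{center}
{\sc Introduction}
\end{center}

Let $V$ be a symplectic vector space of dimension $2n$ over an algebraically closed
field $\Bk$, and put $H = Sp(V)$. Let $S(V)$ be the space of $x \in \End(V)$ such that
$\lp xa, a\rp = 0$ for all $a \in V$. The exotic nilpotent cone $\CX$ of Kato [K1]
consists of the pairs $(x,v) \in S(V) \times V$ with $x$ nilpotent.
Its $H$-orbits are labelled by the double partitions $(\mu;\nu)$ of $n$, hence by the
irreducible representations of the Weyl group of type $C_n$.
We encode $(\mu;\nu)$ by the sequence $\pi = (\mu_1, \nu_1, \mu_2, \nu_2, \dots)$, and
write $\CO_{\pi}$ for the corresponding orbit. By Achar--Henderson [AH], $\CO_{\rho}$
lies in $\ol\CO_{\pi}$ if and only if all the integers
\begin{equation*}
d_j = (\pi_1 + \cdots + \pi_j) - (\rho_1 + \cdots + \rho_j)
\end{equation*}
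are non-negative.

The nilpotent cone of a complex simple Lie algebra is partitioned into special pieces,
one for each special representation of the Weyl group. Lusztig [L1] conjectured that they
are rationally smooth. For the classical types this was proved by Kraft--Procesi [KP3],
who wrote each piece as a quotient of a smooth variety by a finite group. For
the analogous statement in the exceptional types, conjectured in [L2], see [JLSY].
These special pieces are singular in general.
Achar--Henderson--Sommers [AHS] defined special pieces in $\CX$, and used them to explain
Lusztig's theorem that corresponding special pieces of types $B_n$ and $C_n$
have the same number of rational points. They showed that the smaller
type-$B$ and type-$C$ pieces of $\CX$ are smooth, and conjectured that the special pieces
of $\CX$ are rationally smooth. As far as we know, no proof has appeared.

In this paper we prove the conjecture in a stronger form, and in every characteristic.
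\par\medskip\noindent
(1) \ {\it Every special piece of $\CX$ is a smooth variety.}
\par\medskip\noindent
The local intersection cohomology of $\ol\CO_{\pi}$ was determined after [AHS], in [K3] and [SS].
This turns rational smoothness into a question on Kostka polynomials, but it cannot give (1),
since $\ol\CO_{\pi}$ may have singular points which are rationally smooth.
We deduce (1) from a criterion which applies to all orbit closures.
\par\medskip\noindent
(2) \ {\it $\ol\CO_{\pi}$ is smooth along $\CO_{\rho}$ if and only if $d_jd_{j+1} = 0$ for all $j$.}
\par\medskip\noindent
We also list the irreducible components of the singular locus, and we obtain
an exotic counterpart of the classification of generic singularities given in
[KP1], [KP2], [FJLS] for simple Lie algebras.
\par\medskip\noindent
(3) \ {\it Up to smooth equivalence, the singularity of $\ol\CO_{\pi}$ at a general point of a
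component of its singular locus is either a hypersurface $y_1y_4 - y_2y_3 = c^e$ with $e \ge 2$, or the
cone over the Grassmannian of isotropic planes for an alternating form of maximal rank
on $\Bk^N$, with $N \ge 5$.}
\par\medskip\noindent
For the orbits with $v = 0$, in characteristic zero, these singularities are due to
Sekiguchi [Se] and Ohta [O]. There the smooth locus is the orbit itself, and $N$ is even.
The varieties with $N$ odd are odd symplectic Grassmannians, as studied in [M].

The method comes from Shoji's work [Sh] on the exotic symmetric spaces of higher level,
where $v$ is replaced by several vectors. In [Sh, 2.3, 2.5] he fixes the dimension of the
isotropic subspace $W = \Bk[x]v_1$, chooses frames of $W$ and $W^{\perp}/W$, and thereby compares
the space with a smaller one by smooth fibrations. He uses this to construct the Springer
correspondence for the complex reflection groups $G(r,1,n)$.
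We use it to compare singularities, and we raise the level even though our problem has level two.
With a second vector in duality with the first, the frame space becomes an explicit product
(Proposition 2.3; the computation is a symplectic form of the Lanczos algorithm).
The second vector survives as the vector of a smaller exotic cone. This allows us to delete
the first entry of $\pi$ and $\rho$ if $d_1 = 0$, and the first two entries if $d_2 = 0$.
The ``if'' part of (2), and hence (1), follows by induction. For the converse and for (3)
we also use a column removal, adapted from that of Kraft--Procesi [KP1] and Ohta [O].

The same arguments apply to the enhanced nilpotent cone $\End(U)\nil \times U$ of [AH], [T].
Achar--Henderson--Jones [AHJ] proved that its orbit closures are regular in codimension one.
We show that (2) holds there without change, and we give the analogue of (3).

\par\bigskip
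\begin{center}
{\bf Contents}
\end{center}
\par\medskip

1. \ Orbits in the exotic and enhanced nilpotent cones

2. \ Adjoining two vectors (exotic case)

3. \ Removal of entries and of columns (exotic case)

4. \ The singular locus (exotic case)

5. \ Special pieces

6. \ The singular locus (enhanced case)

\section{Orbits in the exotic and enhanced nilpotent cones}

\para
The field $\Bk$ is algebraically closed, of arbitrary characteristic. Subvarieties carry
the reduced structure. We treat two cases.

\medskip
(I) \ {\bf The exotic case.}
Let $V$, $H$, $S(V)$ be as in the Introduction, and put $\CX = \CX(V) = S(V)\nil \times V$.
Any $x \in S(V)$ is self-adjoint, and satisfies $\lp x^ia, a\rp = 0$ for all $i \ge 0$ and $a \in V$. Hence
\par\medskip\noindent
(1.1.1) \ the subspace $\Bk[x]a$ is isotropic for every $a \in V$.
\par\medskip\noindent
The variety $S(V) \times V^{r-1}$ is the linear version of the exotic symmetric space of level $r$ in [Sh].

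\medskip
(II) \ {\bf The enhanced case.}
Here $U$ is a vector space of dimension $n$, $H = GL(U)$, and $\CX = \End(U)\nil \times U$.

\para
A quasi-partition of $n$ is a sequence $\pi = (\pi_1, \pi_2, \dots)$ of non-negative integers
with sum $n$ such that $\pi_j \ge \pi_{j+2}$ for all $j$. It is the same as a double partition,
written in the interleaved form. Put
\begin{equation*}
a_j(\pi) = \pi_1 + \cdots + \pi_j, \qquad
e_j(\pi) = \pi_j - \pi_{j+2}, \qquad
b(\pi) = \sum_{j \ge 1}(j-1)\pi_j.
\end{equation*}
For quasi-partitions $\pi, \rho$ of $n$ put $d_j = a_j(\pi) - a_j(\rho)$, so that $d_0 = 0$.
We write $\rho \le \pi$ if $d_j \ge 0$ for all $j$. The sequence with $1$ in the $j$-th place and
$0$ elsewhere is denoted by $\ve_j$.

\para
Let $\pi$ be a quasi-partition of $n$. Put $l_i = \pi_{2i-1} + \pi_{2i}$ and $R_i = \Bk[t]/(t^{l_i})$.
Let $U = \bigoplus_i R_iu_i$ and $U^* = \bigoplus_i R_iw_i$, where $R_iu_i$ and $R_iw_i$ are free of rank one over $R_i$.
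They are in duality by
\begin{equation*}
\lp t^pu_i, t^qw_j\rp = \delta_{i,j}\,\delta_{p+q,\,l_i-1}.
\end{equation*}
Then $V = U \oplus U^*$ is a symplectic space with Lagrangian subspaces $U, U^*$. It is the
orthogonal sum of the subspaces $V_i = R_iu_i \oplus R_iw_i$. Let $x$ be the multiplication by $t$,
and $v = \sum_i t^{\pi_{2i}}u_i$. We call $z_{\pi} = (x,v)$ the standard point, regarded as a point
of the exotic cone of $V$ or of the enhanced cone of $U$. Let $\CO_{\pi}$ be its $H$-orbit.
The points of $\CO_{\pi}$ are said to have type $\pi$.

We use the following known facts. For the enhanced case see [AH, \S\S 2, 3] and [T].
For the exotic case see [K1], [AH, \S 6], [AHS, \S 2], and in characteristic two [K2], [AHS, \S 3].
\par\medskip\noindent
(1.3.1) \ The $\CO_{\pi}$ are distinct and exhaust $\CX$. We have $\CO_{\rho} \subset \ol\CO_{\pi}$
if and only if $\rho \le \pi$. The dimension of $\CO_{\pi}$ is $2(n^2 - b(\pi))$ in the exotic case,
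and $n^2 - b(\pi)$ in the enhanced case.
\par\medskip\noindent
(1.3.2) \ In the enhanced case, $(x,v)$ has type $\pi$ if and only if the Jordan types of $x$ on $U$
and on $U/\Bk[x]v$ are $(\pi_1 + \pi_2, \pi_3 + \pi_4, \dots)$ and $(\pi_2 + \pi_3, \pi_4 + \pi_5, \dots)$.
In that case $\dim \Bk[x]v = \pi_1$.
\par\medskip\noindent
(1.3.3) \ Let $x$ be the first component of $z_{\pi}$. Then $(x, v) \in \ol\CO_{\pi}$ for every
$v \in \bigoplus_i t^{\pi_{2i}}V_i$. In the enhanced case, $V_i$ is to be replaced by $R_iu_i$.
\par\medskip
It follows from the shape of $z_{\pi}$ that if $V$ is the direct sum of two $x$-stable Lagrangian subspaces
and $v$ lies in one of them, $U$ say, then the exotic type of $(x,v)$ is the enhanced type of $(x|_U, v)$.

\para
Two pointed varieties $(X, p)$, $(X', p')$ are smoothly equivalent if there exist a pointed variety
$(Z, z)$ and smooth morphisms $Z \to X$, $Z \to X'$ sending $z$ to $p$, $p'$.
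In that case $X$ is smooth at $p$ if and only if $X'$ is smooth at $p'$.
For $\rho \le \pi$, we denote by $\Sing(\pi, \rho)$ the smooth equivalence class of $(\ol\CO_{\pi}, z_{\rho})$.

\section{Adjoining two vectors (exotic case)}

\para
In Sections 2--5 we are in the exotic case. Fix $1 \le m \le n$ and put $n' = n-m$.
Fix an orthogonal decomposition $V = V_0 \oplus V'$ with $\dim V' = 2n'$, and a symplectic basis
$\{\alpha_i, \beta_i \mid 0 \le i < m\}$ of $V_0$. Consider the points $(x,u,w)$ of the space
$S(V) \times V^2$ of level three such that
\begin{equation*}
\tag{2.1.1}
\lp x^iu, w\rp = \delta_{i,m-1} \qquad (0 \le i < m).
\end{equation*}
Let $W$ and $W^{\dag}$ be the spans of $x^iu$ and of $x^iw$ for $0 \le i < m$. They are isotropic by (1.1.1).
The matrix $(\lp x^iu, x^jw\rp)_{0 \le i,j < m}$ has entries $1$ on the antidiagonal and $0$ above it.
Hence $W \oplus W^{\dag}$ is a non-degenerate subspace of dimension $2m$. We define a variety
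\begin{equation*}
\begin{split}
\CK = \{ (x,u,w,\phi) \mid\ & (x,u,w) \text{ satisfies (2.1.1)}, \\
 &\phi : (W \oplus W^{\dag})^{\perp} \to V' \text{ a symplectic isomorphism} \},
\end{split}
\end{equation*}
on which $H$ acts. It is a variant of the variety in [Sh, (2.5.1)].
Let $\CU$ be the open set of $(x,u) \in S(V) \times V$ such that $u, xu, \dots, x^{m-1}u$ are
linearly independent. For fixed $(x,u) \in \CU$, (2.1.1) consists of $m$ independent linear
equations in $w$. Hence
\par\medskip\noindent
(2.1.2) \ the projection $\CK \to \CU$ is a principal $Sp(V')$-bundle followed by an affine space
bundle of rank $2n - m$.

\para
Let $\CY$ be the affine space of quadruples $y = (F, x', u', w')$, where $F \in \Bk[t]$ is monic of degree $m$,
$x' \in S(V')$, and $u', w' \in V'$. For $y \in \CY$ put $R = \Bk[t]/(F)$. For $f \in R$, let $\tau(f)$
be the coefficient of $t^{m-1}$ in the representative of $f$ of degree $< m$.
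We make $Ru \oplus Rw$ a symplectic space, with $Ru, Rw$ isotropic and $\lp fu, gw\rp = \tau(fg)$.
We identify it with $V_0$ by sending $t^iu$ to $\alpha_i$, and the dual basis of $Rw$ to $\{\beta_i\}$.
Then $u = \alpha_0$ and $w = \beta_{m-1}$. Define $x_y \in \End(V)$ by
\begin{equation*}
\tag{2.2.1}
\begin{aligned}
x_y(fu) &= tfu + \tau(f)u', \qquad x_y(fw) = tfw + \tau(f)w' \qquad (f \in R), \\
x_y(a) &= x'a + \lp a, w'\rp u - \lp a, u'\rp w \qquad (a \in V').
\end{aligned}
\end{equation*}
The blocks $V_0 \to V'$ and $V' \to V_0$ of $x_y$ are adjoint to each other, and the diagonal blocks
lie in $S(V_0)$ and $S(V')$. Thus $x_y \in S(V)$. The matrix $(\tau(t^{i+j}))$ has determinant $\pm 1$,
so $y \mapsto x_y$ is a morphism. We have $x_y^iu = t^iu$ and $x_y^iw = t^iw$ for $i < m$. Hence
$(x_y, u, w, \operatorname{id}) \in \CK$. Moreover
\begin{equation*}
\tag{2.2.2}
x_y^mu = (t^m - F)u + u', \qquad x_y^mw = (t^m - F)w + w'.
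\end{equation*}

\begin{prop}
The map $H \times \CY \to \CK$, $(h, y) \mapsto h\cdot(x_y, \alpha_0, \beta_{m-1}, \operatorname{id})$,
is an isomorphism.
\end{prop}

\begin{proof}
Take $(x,u,w,\phi) \in \CK$. There is a unique $h \in H$ which sends $\alpha_i$ to $x^iu$, sends
$\{\beta_i\}$ to the dual basis of $W^{\dag}$, and restricts to $\phi^{-1}$ on $V'$.
This defines an $H$-equivariant morphism $\CK \to H$. So it is enough to identify its fibre over $1$ with $\CY$.

Assume that $h = 1$, so that $V_0 = W \oplus W^{\dag}$. Let $x_0 \in S(V_0)$ and $x' \in S(V')$ be the diagonal
blocks of $x$. Let $u', w'$ be the $V'$-components of $x^mu$, $x^mw$. By (1.1.1), the $V_0$-component of $x^mu$
is orthogonal to $W$, hence lies in $W$. Similarly that of $x^mw$ lies in $W^{\dag}$.
Thus $x_0$ stabilizes $W$ and $W^{\dag}$, with cyclic vectors $u$ and $w$. The two restrictions are
transposes of each other, so they have the same characteristic polynomial $F$. By (2.1.1),
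\begin{equation*}
\lp f(x_0)u, g(x_0)w\rp = \lp (fg)(x_0)u, w\rp = \tau(fg).
\end{equation*}
Hence the first line of (2.2.1) holds for $x$, with $y = (F, x', u', w')$. The second line follows
since $x$ is self-adjoint. Thus $x = x_y$. The map $x \mapsto y$ just described is a morphism,
and it is inverse to $y \mapsto x_y$.
\end{proof}

\begin{cor}
Let $s \ge 0$, and let $X$ be an $H$-stable irreducible locally closed subvariety of $\CU \times V^s$. Put
\begin{equation*}
Y = \{ (y, \Bv) \in \CY \times V^s \mid (x_y, \alpha_0, \Bv) \in X \}.
\end{equation*}
Then the map $H \times Y \to X$, $(h, y, \Bv) \mapsto h\cdot(x_y, \alpha_0, \Bv)$, is smooth and surjective.
The variety $Y$ is irreducible, and
\begin{equation*}
\tag{2.4.1}
\dim Y = \dim X + 2n' - 2(n^2 - n'^2).
\end{equation*}
\end{cor}

\begin{proof}
By (2.1.2), the scheme $X \times_{\CU} \CK$ is smooth and surjective over $X$, with irreducible fibres
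of dimension $(2n - m) + (2n'^2 + n')$. Hence it is reduced and irreducible.
By Proposition 2.3 it is isomorphic to $H \times Y$. Since $\dim H = 2n^2 + n$, we obtain (2.4.1).
\end{proof}

\section{Removal of entries and of columns (exotic case)}

\para
For a quasi-partition $\pi$ put $\pi' = (\pi_2, \pi_3, \dots)$ and $\pi'' = (\pi_3, \pi_4, \dots)$.
These are again quasi-partitions. Throughout this section we assume that $\rho \le \pi$.

\begin{prop}
If $\rho_1 = \pi_1$, then $\Sing(\pi, \rho) = \Sing(\pi', \rho')$.
\end{prop}

\begin{proof}
Put $m = \pi_1$. First assume that $m = 0$. Then $\pi_j = \rho_j = 0$ for all odd $j$.
Let $C$ be the $H$-orbit of the first component of $z_{\pi}$. We have $\ol\CO_{\pi} = \ol C \times \{0\}$,
and $\ol\CO_{\pi'} = \ol C \times V$ by (1.3.3). Since $z_{\rho}$ and $z_{\rho'}$ have the same first component,
the assertion follows.

Now assume that $m \ge 1$. On $\ol\CO_{\pi}$ we have $x^mv = 0$. Let $X$ be the open subset where
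$x^{m-1}v \ne 0$. It contains $z_{\pi}$ and $z_{\rho}$. We apply Corollary 2.4 with $s = 0$ and $u = v$.
By (2.2.2), $F = t^m$ and $u' = 0$ on $Y$. Then $W = \Bk[x]v$ is $x$-stable and $W^{\perp} = W \oplus V'$.
The pair $(x', w')$ is identified with the pair induced by $(x, x^mw)$ on $W^{\perp}/W$.
Thus $Y$ is an irreducible, closed, $Sp(V')$-stable subvariety of $\CX(V')$.
Since $b(\pi) = b(\pi') + n'$, (1.3.1) and (2.4.1) give
\begin{equation*}
\tag{3.2.1}
\dim Y = 2(n'^2 - b(\pi')) = \dim \CO_{\pi'}.
\end{equation*}
Let $\sigma$ be $\pi$ or $\rho$, and use the notation of 1.3 for $z_{\sigma} = (x,v)$.
The vector $w = w_1$ satisfies (2.1.1). We show that
\par\medskip\noindent
(3.2.2) \ for this choice of $w$, the pair $(x', w')$ has type $\sigma'$.
\par\medskip
In fact, put $U_1 = U^* \cap W^{\perp}$. Then $W^{\perp}/W = (U/W) \oplus U_1$ is a sum of two
$x$-stable Lagrangian subspaces, and $x^mw_1 \in U_1$. Since $U_1$ is dual to $U/W$, the Jordan type of $x$
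on $U_1$ is $(\sigma_2 + \sigma_3, \sigma_4 + \sigma_5, \dots)$ by (1.3.2).
By (2.1.1), $U^*/U_1$ is a cyclic module of length $m$ generated by $w_1$. Hence
$U^* = U_1 + \Bk[x]w_1$ and $U_1 \cap \Bk[x]w_1 = \Bk[x]x^mw_1$. It follows that
\begin{equation*}
U_1/\Bk[x]x^mw_1 \simeq U^*/\Bk[x]w_1,
\end{equation*}
on which $x$ has Jordan type $(\sigma_3 + \sigma_4, \sigma_5 + \sigma_6, \dots)$.
Now (3.2.2) follows from (1.3.2).

By (3.2.2) for $\sigma = \pi$, $Y$ contains $\ol\CO_{\pi'}$. Hence $Y = \ol\CO_{\pi'}$ by (3.2.1).
By (3.2.2) for $\sigma = \rho$, some point of $H \times Y$ above $z_{\rho}$ projects to a point of
$\CO_{\rho'}$. Since both $H \times Y \to X$ and $H \times Y \to Y$ are smooth, the proposition follows.
\end{proof}

\begin{prop}
If $\rho_1 + \rho_2 = \pi_1 + \pi_2$, then $\Sing(\pi, \rho) = \Sing(\pi'', \rho'')$.
\end{prop}

\begin{proof}
Put $m = \pi_1 + \pi_2$. We may assume that $n \ge 1$, so that $m \ge 1$. On $\ol\CO_{\pi}$ we have $x^m = 0$.
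We adjoin a vector $u$, and put
\begin{equation*}
X = \{ (x, u, v) \mid (x,v) \in \ol\CO_{\pi},\ x^{m-1}u \ne 0 \}.
\end{equation*}
This is open in $\ol\CO_{\pi} \times V$, and the image of the smooth map $X \to \ol\CO_{\pi}$ contains $z_{\rho}$.
We apply Corollary 2.4 with $s = 1$. By (2.2.2), $F = t^m$ and $u' = w' = 0$ on $Y$.
So $V_0$ and $V'$ are $x$-stable, and $V_0$ is isomorphic to the summand $V_1$ in 1.3, both for $\pi$ and for $\rho$.
Write $v = v_0 + v'$ with $v_0 \in V_0$, $v' \in V'$. Then $Y$ becomes an irreducible, closed,
$Sp(V')$-stable subvariety of $V_0 \times \CX(V')$. By (1.3.3),
\begin{equation*}
\tag{3.3.1}
t^{\pi_2}V_0 \times \ol\CO_{\pi''} \subset Y.
\end{equation*}
We have $\dim X = \dim \CO_{\pi} + 2n$ and $b(\pi) = b(\pi'') + \pi_2 + 2n'$. Hence by (2.4.1),
\begin{equation*}
\dim Y = 2n'^2 - 2b(\pi) + 2n + 2n' = \dim \CO_{\pi''} + 2\pi_1.
\end{equation*}
Since $\dim t^{\pi_2}V_0 = 2\pi_1$, the inclusion (3.3.1) is an equality. The point $z_{\rho}$, with the choice
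$u = u_1$, $w = w_1$, corresponds to the point $(t^{\rho_2}u_1, z_{\rho''})$ of $Y$.
The projection $Y \to \ol\CO_{\pi''}$ is smooth, and the proposition follows.
\end{proof}

\begin{prop}
Let $q \ge 1$. Assume that $\pi_q, \rho_q > 0$, and that $\pi_j = \rho_j = 0$ for $j > q+1$.
Let $\gamma = \ve_q + \ve_{q-2} + \cdots$, the sum being over the positive indices. Then
$\Sing(\pi, \rho) = \Sing(\pi - \gamma, \rho - \gamma)$.
\end{prop}

\begin{proof}
If $q$ is even, we put the same large integer in front of $\pi$ and $\rho$. By Proposition 3.2, applied
before and after the subtraction, this reduces the assertion to the case of $q+1$.
So we assume that $q = 2\ell - 1$. Put $n' = n - \ell$, and let $V'$ be a symplectic space of dimension $2n'$.

Let $X$ be the open subset of $\ol\CO_{\pi}$ where $\dim \Ker x$ takes its minimal value $2\ell$.
It contains $z_{\rho}$. For $(x,v) \in X$, the form $\lp xa, a'\rp$ makes $V/\Ker x$ a symplectic space, and
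$(x,v)$ induces a point of its exotic cone. For the standard points $z_{\pi}, z_{\rho}$ the induced points are
$z_{\pi - \gamma}$, $z_{\rho - \gamma}$, as one sees directly from 1.3.

Let $M$ be the variety of pairs $(A, v)$, where $A : V \to V'$ is a surjective linear map and $v \in V$.
Let $A^* : V' \to V$ be the adjoint of $A$. Put
\begin{equation*}
Z = \{ (A, v) \in M \mid (A^*A, v) \in \ol\CO_{\pi} \}.
\end{equation*}
Giving $A$ with $A^*A = x$ amounts to giving a symplectic isomorphism $V/\Ker x \to V'$.
Hence $Z \to X$ is a principal $Sp(V')$-bundle. In particular $Z$ is irreducible, and
\begin{equation*}
\tag{3.4.1}
\dim Z = 2n^2 - 2b(\pi) + 2n'^2 + n'.
\end{equation*}
Consider the map $g : M \to S(V') \times V'$, $(A, v) \mapsto (AA^*, Av)$. On $Z$ it gives the induced point
described above. We show that
\par\medskip\noindent
(3.4.2) \ $g$ is smooth, and its non-empty fibres are irreducible.
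\par\medskip
In fact, put $B = A^*$, which is injective. The element $AA^*$ corresponds to the alternating form
$\lp Ba, Ba'\rp$ on $V'$. Its derivative in the direction $\dot B$ is
$\lp \dot Ba, Ba'\rp - \lp \dot Ba', Ba\rp$. Here $\lp \dot Ba, Ba'\rp$ is an arbitrary bilinear form, so the
derivative is an arbitrary alternating form. Since $A$ is surjective, the differential of $g$ is surjective.
By Witt's theorem, the injections $B$ giving a fixed alternating form make up a single $H$-orbit.
The choices of $v$ form an affine space bundle over this orbit. Thus (3.4.2) holds.

By (3.4.2), the scheme $Z' = g^{-1}(\ol\CO_{\pi - \gamma})$ is reduced and irreducible, and
\begin{equation*}
\tag{3.4.3}
\dim Z' = 2n'^2 - 2b(\pi - \gamma) + (4nn' + 2n) - (2n'^2 + n').
\end{equation*}
The dense part of $Z$ lying over $\CO_{\pi}$ is mapped by $g$ to $\CO_{\pi - \gamma}$. Hence $Z$ is a closed subvariety of $Z'$.
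Since $b(\pi) - b(\pi - \gamma) = \ell(\ell - 1)$, the numbers (3.4.1) and (3.4.3) are equal. So $Z = Z'$.
The smooth maps $Z \to X$ and $Z \to \ol\CO_{\pi - \gamma}$ give the required equivalence.
\end{proof}

\section{The singular locus (exotic case)}

\para
Fix a quasi-partition $\pi$, and write $e_j = e_j(\pi)$. We call $(i,j)$ a minimal pair for $\pi$ if one of
the following holds:
\par\medskip
(a) \ $i = j$ and $e_i \ge 2$;
\par
(b) \ $i < j$, $e_i = e_j = 1$, and $e_p = 0$ for $i < p < j$.
\par\medskip\noindent
For a minimal pair put $\pi^{(i,j)} = \pi - \ve_i + \ve_{j+2}$. Passing from $\pi$ to $\pi^{(i,j)}$ lowers $e_i$ and $e_j$
by one (by two if $i = j$), and lowers no other $e_p$. Hence $\pi^{(i,j)}$ is a quasi-partition.
For $\rho = \pi^{(i,j)}$ we have $d_p = 1$ if $i \le p \le j+1$, and $d_p = 0$ otherwise.

For $e \ge 2$, let $\CA_e$ be the hypersurface $y_1y_4 - y_2y_3 = c^e$ in $\Bk^5$.
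For $N \ge 5$, let $\omega$ be an alternating form on $\Bk^N$ whose radical has dimension at most one, and put
\begin{equation*}
\CC_N = \{ \xi \wedge \xi' \in \textstyle\bigwedge^2\Bk^N \mid \omega(\xi, \xi') = 0 \}.
\end{equation*}
We regard $\CA_e$ and $\CC_N$ as pointed at the origin. Both are irreducible, and singular at that point.
For $\CA_e$ this is clear from the equation. The closed cone $\CC_N$ is the image of an irreducible quadric.
It is not a linear subspace, since there exist two isotropic planes with zero intersection.

\begin{thm}
Let $\rho \le \pi$ be quasi-partitions of $n$.
\begin{enumerate}
\item
$\ol\CO_{\pi}$ is smooth along $\CO_{\rho}$ if and only if $d_jd_{j+1} = 0$ for all $j \ge 1$.
\item
The irreducible components of the singular locus of $\ol\CO_{\pi}$ are the varieties $\ol\CO_{\pi^{(i,j)}}$,
where $(i,j)$ runs over the minimal pairs for $\pi$.
\item
For a minimal pair $(i,j)$,
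\begin{equation*}
\Sing(\pi, \pi^{(i,j)}) =
\begin{cases}
\CA_{e_i} &\quad\text{ if } i = j, \\
\CC_{j-i+4} &\quad\text{ if } i < j.
\end{cases}
\end{equation*}
\end{enumerate}
\end{thm}

The proof is given in 4.5--4.7, after two lemmas.

\begin{lem}
Assume that $\rho \le \pi$, and that two consecutive $d_j$ are non-zero. Then $\rho \le \pi^{(i,j)}$
for some minimal pair $(i,j)$.
\end{lem}

\begin{proof}
There exist $p < q$ such that $d_p, \dots, d_q > 0$ and $d_{p-1} = d_{q+1} = 0$. We have
\begin{align*}
\sum_{j=p}^{q-1}e_j(\pi) &= (\pi_p + \pi_{p+1}) - (\pi_q + \pi_{q+1}) \\
 &= \sum_{j=p}^{q-1}e_j(\rho) + (d_{p+1} - d_{p-1}) - (d_{q+1} - d_{q-1})
 \ \ge\ d_{p+1} + d_{q-1} \ \ge\ 2.
\end{align*}
Hence there is a minimal pair with $p \le i \le j \le q-1$. Since $d_i, \dots, d_{j+1} \ge 1$,
we have $\rho \le \pi^{(i,j)}$.
\end{proof}

\begin{lem}
For $e \ge 2$ we have $\Sing((0,e), (0, e-1, 0, 1)) = \CA_e$.
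\end{lem}

\begin{proof}
Here $n = e$, and $\ol\CO_{(0,e)} = S(V)\nil \times \{0\}$ by (1.3.1). Put $m = e-1$. We apply Corollary 2.4,
with $s = 0$, to the open subset $X$ of $S(V)\nil \times V$ defined by $x^{m-1}u \ne 0$. Then
$Y = \{ y \in \CY \mid x_y \text{ is nilpotent}\}$.
Since $\dim V' = 2$, $x'$ is a scalar $c$, and
\begin{equation*}
\tag{4.4.1}
\lp a, w'\rp u' - \lp a, u'\rp w' = \lp u', w'\rp a \qquad (a \in V').
\end{equation*}
Let $\lambda$ be an indeterminate. In $R \otimes \Bk(\lambda)$, the inverse of $\lambda - t$ is
$(F(\lambda) - F(t))/((\lambda - t)F(\lambda))$, so that $\tau((\lambda - t)^{-1}) = 1/F(\lambda)$.
By (2.2.1) and (4.4.1), the Schur complement of the $V_0$-block of $\lambda - x_y$ is the scalar
$\lambda - c - \lp u', w'\rp/F(\lambda)$ on $V'$. The $V_0$-block has determinant $F(\lambda)^2$. Hence
\begin{equation*}
\tag{4.4.2}
\det(\lambda - x_y) = \bigl((\lambda - c)F(\lambda) - \lp u', w'\rp\bigr)^2.
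\end{equation*}
Thus $x_y$ is nilpotent if and only if
\begin{equation*}
c^e + \lp u', w'\rp = 0 \quad\text{ and }\quad F = (t^e - c^e)/(t - c).
\end{equation*}
So $Y \simeq \CA_e$. At the origin we have $F = t^{e-1}$, $c = 0$, $u' = w' = 0$, and
$(x_y, 0)$ has type $(0, e-1, 0, 1)$. The lemma follows.
\end{proof}

\para
We prove the ``if'' part of Theorem 4.2 (i), by induction on the largest index $q$ such that $\rho_q > 0$.
There is nothing to prove if $n = 0$. Assume that $d_jd_{j+1} = 0$ for all $j$. If $d_1 = 0$, we replace
$(\pi, \rho)$ by $(\pi', \rho')$, using Proposition 3.2. Otherwise $d_2 = 0$, and we replace it by $(\pi'', \rho'')$,
using Proposition 3.3. In either case the sequence $(d_j)$ is merely shifted, and $q$ decreases.
Hence $\Sing(\pi, \rho)$ is smooth.

\para
We prove (iii). Put $\rho = \pi^{(i,j)}$ and $L = j - i + 3$. The first $i-1$ entries of $\pi$ and $\rho$ agree.
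By Proposition 3.2 we may assume that $i = 1$. Then $j = L-2$ and $\rho = \pi - \ve_1 + \ve_L$.

Next we apply Proposition 3.4 repeatedly. Subtracting $\ve_q + \ve_{q-2} + \cdots$ from $\pi$ changes $e_q$ only.
So for $q \ge L-1$ it preserves the minimal pair $(1, L-2)$ and the numbers $e_1, \dots, e_{L-2}$.
As long as the last non-zero entry of $\rho$ has index $q > L$, we apply the proposition with this $q$.
When $\pi$ and $\rho$ vanish beyond the index $L$, we apply it with $q = L$ until $\pi_L = 0$, and then
with $q = L-1$ until $\pi_{L-1} = 0$. Thus we may assume that $\pi_p = 0$ for $p \ge L-1$.
Then $\pi$ is determined by $e_1, \dots, e_{L-2}$, and there are three cases.

Assume that $L = 3$. Then $\pi = (e)$ and $\rho = (e-1, 0, 1)$, with $e = e_1$.
By Proposition 3.2 we may put $0$ in front of both. Then Lemma 4.4 gives $\Sing(\pi, \rho) = \CA_e$.

For the other cases we identify $\bigwedge^2V$ with $S(V)$, by letting $\xi \wedge \xi'$ act as
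$a \mapsto \lp \xi, a\rp\xi' - \lp \xi', a\rp\xi$. The elements of rank two are the non-zero $\xi \wedge \xi'$.
Such an element acts on its image $\Bk\xi + \Bk\xi'$ by the scalar $\lp \xi, \xi'\rp$.
So it is nilpotent if and only if $\lp \xi, \xi'\rp = 0$.

Assume that $L = 2k+1$ with $k \ge 2$. After putting $0$ in front, $\pi$ and $\rho$ correspond to the double
partitions $(\emptyset; (2,1^{k-1}))$ and $(\emptyset; (1^{k+1}))$. Hence $\dim V = L+1$ and $z_{\rho} = 0$.
The orbit $\CO_{\pi}$ consists of the pairs $(x, 0)$ with $x$ nilpotent of rank two. Thus $\ol\CO_{\pi} = \CC_{L+1}$.

Assume that $L = 2k$ with $k \ge 2$. Then $\pi$ and $\rho$ correspond to $((1); (1^{k-1}))$ and
$(\emptyset; (1^k))$. Hence $\dim V = L$ and $z_{\rho} = 0$. By (1.3.3), $\ol\CO_{\pi}$ is the closure of the set of
$(x, v)$ with $x$ nilpotent of rank two and $v \in \Im x$. Extend the symplectic form to $V \oplus \Bk\xi_0$,
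with radical $\Bk\xi_0$. Identify $S(V) \times V$ with $\bigwedge^2(V \oplus \Bk\xi_0)$ by
$(x,v) \mapsto x + v \wedge \xi_0$. For $\xi, \xi' \in V$ and $r, r' \in \Bk$ we have
\begin{equation*}
(\xi + r\xi_0) \wedge (\xi' + r'\xi_0) = \xi \wedge \xi' + (r'\xi - r\xi') \wedge \xi_0.
\end{equation*}
So the above set is the dense open subset of $\CC_{L+1}$ where $x \ne 0$. Thus $\ol\CO_{\pi} = \CC_{L+1}$ again.
Since $L + 1 = j - i + 4$, (iii) is proved.

\para
By (iii), each $\ol\CO_{\pi^{(i,j)}}$ lies in the singular locus of $\ol\CO_{\pi}$. Together with Lemma 4.3 and 4.5,
this proves (i), and shows that the singular locus is the union of these varieties.
For minimal pairs $(i,j)$ and $(i',j')$, we have $\pi^{(i',j')} \le \pi^{(i,j)}$ only if $i' \le i \le j \le j'$.
By the definition in 4.1 this forces $(i,j) = (i',j')$. Hence (ii) holds, and Theorem 4.2 is proved.

\rmk
The component $\ol\CO_{\pi^{(i,j)}}$ has codimension $2(j-i+2) \ge 4$ in $\ol\CO_{\pi}$.
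Every minimal degeneration of orbits is either smooth or of the form $\pi^{(i,j)} < \pi$, so the theorem
classifies these as well. In characteristic $\ne 2$, $\CA_2$ is the cone over a smooth quadric of dimension three,
which is rationally smooth. Hence the smooth locus can be smaller than the rationally smooth locus.

As an example take $\pi = (2,1,1)$, that is, $(\mu;\nu) = ((2,1);(1))$. Here $e_1 = e_2 = e_3 = 1$.
The singular locus has two components, indexed by $(1,1,1,1)$ and $(2,0,1,0,1)$.
The generic singularity along each of them is $\CC_5$.

\section{Special pieces}

\para
Put $\eta_j = 1$ for odd $j$ and $\eta_j = 0$ for even $j$. A quasi-partition $\pi$ is called special if
\begin{equation*}
\tag{5.1.1}
\pi_j + \eta_j \ge \pi_{j+1} \qquad (j \ge 1).
\end{equation*}
In terms of $(\mu;\nu)$ this says that $\mu_i \ge \nu_i - 1$ and $\nu_i \ge \mu_{i+1}$ for all $i$, which is the
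condition for the representation of the Weyl group to be special. Following [AHS], the special piece attached
to a special $\pi$ is
\begin{equation*}
\CS_{\pi} = \ol\CO_{\pi} \ \backslash \bigcup_{\sigma < \pi,\ \sigma \text{ special}}\ol\CO_{\sigma}.
\end{equation*}
It is an open subvariety of $\ol\CO_{\pi}$. The existence of $\rho^{\circ}$ in the following lemma is known (see [AHS, \S 2]).
We include a proof in order to obtain the last assertion.

\begin{lem}
For each quasi-partition $\rho$, there is a smallest special quasi-partition $\rho^{\circ} \ge \rho$.
The set of $j$ such that $a_j(\rho^{\circ}) \ne a_j(\rho)$ contains no two consecutive integers.
\end{lem}

\begin{proof}
For $j \ge 1$ put
\begin{equation*}
f_j = \Bigl\lceil \frac{\rho_j + \rho_{j+1} - \eta_j}{2}\Bigr\rceil, \qquad
g_{j+1} = \Bigl\lfloor \frac{\rho_j + \rho_{j+1} + \eta_j}{2}\Bigr\rfloor,
\end{equation*}
and put $g_1 = \infty$. Then $f_j + g_{j+1} = \rho_j + \rho_{j+1}$ and $g_{j+1} \le f_j + \eta_j$.
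Let $J$ be the set of $j$ such that $\rho_j + \eta_j < \rho_{j+1}$. This condition is equivalent to $\rho_j < f_j$,
and to $\rho_{j+1} > g_{j+1}$. Since $\rho_j \ge \rho_{j+2}$, $J$ contains no two consecutive integers.
Define $\rho^{\circ}$ by replacing $(\rho_j, \rho_{j+1})$ by $(f_j, g_{j+1})$ for each $j \in J$.
Then $a_j(\rho^{\circ}) > a_j(\rho)$ for $j \in J$, and $a_j(\rho^{\circ}) = a_j(\rho)$ otherwise.

For $j \ge 2$ we have $\rho_{j+1} \le \rho_{j-1}$ and $1 - \eta_j = \eta_{j-1}$, whence $f_j \le g_j$.
So for every $j$, $\rho^{\circ}_j$ is the median of $f_j, \rho_j, g_j$, and $f_j \le \rho_j^{\circ} \le g_j$.
None of $f_j, \rho_j, g_j$ increases when $j$ is replaced by $j+2$. Hence $\rho^{\circ}$ is a quasi-partition.
It is special, since $\rho^{\circ}_{j+1} \le g_{j+1} \le f_j + \eta_j \le \rho_j^{\circ} + \eta_j$.

Let $\pi \ge \rho$ be special. By (5.1.1),
\begin{equation*}
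2a_j(\pi) \ge a_{j-1}(\pi) + a_{j+1}(\pi) - \eta_j \ge 2a_{j-1}(\rho) + \rho_j + \rho_{j+1} - \eta_j.
\end{equation*}
For $j \in J$ this gives $a_j(\pi) \ge a_{j-1}(\rho) + f_j = a_j(\rho^{\circ})$. Hence $\pi \ge \rho^{\circ}$.
\end{proof}

We can now prove the conjecture of Achar--Henderson--Sommers.

\begin{thm}
In any characteristic, every special piece $\CS_{\pi}$ of the exotic nilpotent cone is smooth.
In particular, it is rationally smooth.
\end{thm}

\begin{proof}
By Lemma 5.2, $\CS_{\pi}$ is the union of the $\CO_{\rho}$ with $\rho^{\circ} = \pi$, and for each such $\rho$
we have $d_jd_{j+1} = 0$ for all $j$. By Theorem 4.2 (i), $\CS_{\pi}$ is contained in the smooth locus of $\ol\CO_{\pi}$.
\end{proof}

\para
Assume that $\operatorname{char}\Bk = 2$. By Kato [K2], the map $\Psi : (x,v) \mapsto x + \lp v, \cdot\,\rp v$ is an
$H$-equivariant bijective morphism from $\CX$ to the nilpotent cone of $\mathfrak{sp}(V)$.
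The special pieces of that cone are the images $\Psi(\CS_{\pi})$; see [AHS, \S 3].
The map $\Psi$ is finite. In fact, the diagonal entries of the bilinear form attached to $\Psi(x,v)$ are
the squares of the coordinates of $v$, and $x$ is recovered from $v$ and $\Psi(x,v)$.
Hence $\Psi$ is a universal homeomorphism, and we obtain a version of the theorem of [KP3] in bad characteristic.

\begin{cor}
In characteristic two, every special piece in the nilpotent cone of $\mathfrak{sp}_{2n}$ is the image of a
smooth $Sp_{2n}$-variety under a finite, bijective, equivariant morphism. In particular, it is rationally smooth.
\end{cor}

\section{The singular locus (enhanced case)}

\para
In this section $\CX = \End(U)\nil \times U$ and $H = GL(U)$. For $e \ge 2$, let $\CA'_e$ be the surface
$y_1y_2 = c^e$. For $N \ge 5$, put $p = \lfloor N/2 \rfloor$ and
\begin{equation*}
\CC'_N = \{ \xi \otimes \xi' \in \Bk^p \otimes \Bk^{N-p} \mid \xi_1\xi'_1 + \cdots + \xi_p\xi'_p = 0 \}.
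\end{equation*}
As in 4.1, both varieties are irreducible and singular at the origin.

\begin{thm}
In the enhanced case, Theorem 4.2 holds with $\CA_e$, $\CC_N$ replaced by $\CA'_e$, $\CC'_N$.
In particular, the singular locus of each orbit closure has codimension at least two.
\end{thm}

The last assertion was proved in [AHJ] by another method. We prove the theorem in 6.3 and 6.4.

\para
First we carry over Sections 2 and 3. Take $x \in \End(U)$, $u \in U$ and $w \in U^*$ satisfying (2.1.1), where
$x$ acts on $U^*$ by its transpose. Then $W \subset U$, $W^{\dag} \subset U^*$, and $U$ is the direct sum of $W$ and
the annihilator of $W^{\dag}$. Now $\phi$ is an isomorphism from this annihilator to a fixed space $U'$ of dimension $n'$.
The space $\CY$ consists of the $(F, x', u', w')$ with $x' \in \End(U')$, $u' \in U'$, $w' \in U'^*$, and $x_y$ acts on
$U = Ru \oplus U'$ by
\begin{equation*}
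x_y(fu) = tfu + \tau(f)u', \qquad x_y(a) = x'a + \lp a, w'\rp u.
\end{equation*}
This is the construction of Section 2 for $V = U \oplus U^*$, restricted to the data compatible with this
decomposition. So Proposition 2.3 and Corollary 2.4 hold with the same proofs. The fibres of $\CK \to \CU$ have dimension
$(n - m) + n'^2$, and (2.4.1) becomes
\begin{equation*}
\dim Y = \dim X + n' - (n^2 - n'^2).
\end{equation*}
Thus all the dimensions in the proofs of Propositions 3.2 and 3.3 are halved, and both proofs apply.
In the first, $(x', w')$ is regarded as a point of the enhanced cone of $U'^*$; the computation (3.2.2)
already takes place in this space. In the second, $V_0$ is replaced by $Ru$.

For Proposition 3.4, let $X$ be the open set where $\dim \Ker x = \ell$, and let $\dim U' = n' = n - \ell$.
Let $M$ consist of the triples $(A, B, v)$, with $A : U \to U'$ surjective, $B : U' \to U$ injective, and $v \in U$.
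Define $Z$ by the condition $(BA, v) \in \ol\CO_{\pi}$, and put $g(A, B, v) = (AB, Av)$.
Then $Z \to X$ is a principal $GL(U')$-bundle. The map $g$ is smooth since $A$ is surjective.
A fibre of $g$ is obtained by choosing $B$, then $A$ in an open subset of an affine space, then $v$ in an affine space.
So it is irreducible if it is not empty. We have
\begin{align*}
\dim Z &= n^2 - b(\pi) + n'^2, \\
\dim Z' &= n'^2 - b(\pi - \gamma) + (2nn' + n) - (n'^2 + n').
\end{align*}
These numbers are equal, and the proof concludes as before.

\para
Lemma 4.3, the induction in 4.5, the reduction in 4.6, and 4.7 use only the three propositions of Section 3.
So it remains to identify the three final cases in 4.6.

For $L = 3$, the formula (4.4.2) is replaced by
$\det(\lambda - x_y) = (\lambda - c)F(\lambda) - \lp u', w'\rp$, where now $\dim U' = 1$. This gives $\CA'_e$.
For $L = 2k+1 \ge 5$, $\ol\CO_{\pi}$ is the variety of nilpotent endomorphisms of $\Bk^{k+1}$ of rank at most one,
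which is $\CC'_{L+1}$. For $L = 2k$, $\ol\CO_{\pi}$ is the closure of the set of pairs $(\xi \otimes \xi', r\xi)$, where
$\xi \in U = \Bk^k$, $\xi' \in U^*$, $r \in \Bk$ and $\lp \xi, \xi'\rp = 0$. Under the identification
$\End(U) \times U = U \otimes (U^* \oplus \Bk)$, this is again $\CC'_{L+1}$. Theorem 6.2 is proved.

\end{document}
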